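# Sharp threshold for macroscopic avalanches on the dilute triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hysteresis in the zero-temperature random-field Ising model on an $L\times L$ triangular lattice with one sublattice occupied with probability $c$. Simulations have been interpreted as showing a critical disorder that vanishes below $c\approx0.6$ and is positive above it. We prove that the macroscopic avalanche disappears when the Gaussian disorder reaches $\sigma\sim\kappa(c)J/\sqrt{\ln L}$. The constant takes only the values $1$, $1/2$ and $\sqrt5/2$. These occur respectively for small $c$, on an interval ending at $c=1/2$, and for $c$ close to one. The result covers every $0<c<1$, except possibly concentrations lying exactly on a phase boundary of the model without random fields.

## I. Introduction

The zero-temperature random-field Ising model describes a magnet that responds to a slowly rising field by avalanches of spin flips [1]. A basic question is whether one avalanche reverses a finite fraction of the spins. On a Bethe lattice this happens at weak disorder if the coordination number is at least four [2]. An arbitrarily small admixture of four-coordinated sites is enough [3].

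In two dimensions the evidence is mixed. Large simulations give a positive critical disorder on the square and triangular lattices [4]. Scaling arguments and other simulations suggest that it may vanish [5–7], and a correlation length $\exp(\mathrm{const}/\sigma^2)$ was among the forms fitted in [8]. The role of rare nuclei and bootstrap percolation was recognized in [9]. The closest rigorous work is by Ding, Yang and Zhuang [10]. They found the field near which most spins flip on the square and cubic lattices as $\sigma\to0$, and left open whether these spins flip together.

Diluting one sublattice of the triangular lattice interpolates between coordination numbers three and six. Kurbah, Thongjaomayum and Shukla [11] reported critical hysteresis for $c>1/3$. Thongjaomayum and Shukla [12] revised the boundary to $c\approx0.6$ by counting metastable states for $L\le999$. Both estimates rest on a finite-size critical disorder $\sigma_c(L)$ that drifts slowly with $L$.

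Here we determine the asymptotic form of $\sigma_c(L)$, including its constant. The main difficulty is to exclude a macroscopic avalanche once nuclei are plentiful. The general crossing theorems of planar percolation [13] assume positive association. They do not apply here, because a vacancy can either help or hinder a domain wall. Our replacement adapts Marton's sequential coupling [14], Russo's use of an unexplored region [15], gluing by local modification [16], and a path-length argument of Bollobás and Riordan [17].

## II. The Model and Analytical Results

We set $J=1$. The Hamiltonian is
$$H=-\sum_{\langle uv\rangle}s_us_v-\sum_v(h+h_v)s_v, \tag{1}$$
with independent fields $h_v\sim N(0,\sigma^2)$. The two full sublattices form a honeycomb lattice, whose sites we call *vertices*. A *cell* is a hexagon together with its *centre*. Centres are occupied independently with probability $c\in(0,1)$. The cells form a triangular lattice with horizontal rows, and distances between cells are graph distances on it. Bonds have length one.

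The *level* of a site is $k_v=\lfloor h+h_v\rfloor$. Let $W$ be a set of occupied sites, regarded as down spins. Suppose $v\in W$ has $z_v$ occupied neighbours, of which $n_v$ lie outside $W$. Then $v$ is *stable* if
$$z_v-2n_v>k_v. \tag{2}$$
Enlarging $W$ or lowering levels preserves stability. As $h$ rises from $-\infty$, the down spins form the largest set all of whose sites are stable. We use periodic boundaries with $3\mid L$. We write $N$ for the number of spins and $S$ for the size of the largest avalanche.

For small $\sigma$, almost all levels take one of two consecutive values. We therefore introduce an *ideal model* on the infinite lattice. It has a parameter $\tau\in[0,2]$ and independent levels $\lfloor\tau+U_v\rfloor$, with $U_v$ uniform on $[0,1)$. Let $\theta(\tau)$ be the fraction of spins belonging to no finite stable set, and put $\Theta=\theta(1)$. Define
$$\kappa(c)=\begin{cases}1/2,&\Theta=0,\\ 1,&\Theta>0,\ c\le1/2,\\ \sqrt5/2,&\Theta>0,\ c>1/2.\end{cases} \tag{3}$$

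A *wall* is an oriented self-avoiding path or circuit on the dual of the triangular lattice that satisfies (2) at each occupied site $v$ immediately on its right. Here $n_v$ counts the crossed bonds with right end $v$ and an occupied left end. The boundary of a stable set consists of walls, and the interior of a clockwise closed wall is stable in the ideal model. A reflection, followed by reversal of direction, takes walls to walls.

Let $\ell_1,\ell_2,\ell_3$, with sum zero, be the coordinates normal to the three families of rows. The *widths* of a curve are the ranges of the $\ell_i$, and its *size* is the largest width. Let $p_R$ be the probability that a wall of size at least $R$ meets the ball $\max_i|\ell_i|\le R$.

For $R\ge10$ this event depends only on the ball of radius $3R$. The usual Peierls estimate therefore gives an absolute $\varepsilon_0>0$ such that $p_R<\varepsilon_0$ for one such $R$ implies
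$$P(\text{a wall of size}\ge r\text{ passes through a given point})\le Ce^{-r/C}, \tag{4}$$
with $C$ depending only on $R$. We then say that *walls are short*. This property survives raising the levels and small changes in their distribution. Let $\tau_c$ be the infimum of the $\tau$ at which walls are short. We call $c$ *exceptional* if both $\tau_c=1$ and $\Theta>0$.

**Theorem.** Let $\sigma\to0$ and $L\to\infty$ with $\sigma\sqrt{\ln L}\to s\in[0,\infty]$. The following limits hold in probability.

- **(a)** If $s<1/2$, then $S/N\to1$.
- **(b)** If $c$ is not exceptional and $1/2<s<\kappa(c)$, then $S/N\to\Theta>0$. At $s=1/2$ one has $S/N\ge\Theta-o(1)$.
- **(c)** If $c$ is not exceptional and $s>\kappa(c)$, then $S/N\to0$.
- **(d)** Let $c_1$ be the percolation threshold of the three-coordinated vertices. Then $0<c_1\le0.48$, and there is $c_2<1$ such that
$$\kappa=1\ \text{ on }(0,c_1),\qquad \kappa=\tfrac12\ \text{ on }(c_1,\tfrac12],\qquad \kappa=\tfrac{\sqrt5}{2}\ \text{ on }(c_2,1).$$
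None of these concentrations is exceptional.

Define $\sigma_c(L)$ as the infimum of the $\sigma$ with $P(S\ge\varepsilon N)<1/2$, for any sufficiently small fixed $\varepsilon$. For non-exceptional $c$, the theorem gives
$$\sigma_c(L)=\frac{\kappa(c)+o(1)}{\sqrt{\ln L}}. \tag{5}$$

We first show that the ideal model has a continuous transition. We then identify the cheapest nucleus and return to Gaussian fields. We use two facts about site percolation on the triangular lattice [18]: clusters are finite at densities up to and including $1/2$, and their diameters have exponential tails below $1/2$. The letter $C$ denotes constants that may change from line to line.

### A. Two elementary facts

**Lemma 1 (anchoring).** Given $W$ and a set of cells, occupy these cells, lower the levels of their sites to at most one, and add their sites to $W$. Vacate every adjacent cell whose centre is not in $W$. Then all sites of the chosen cells are stable, and no other site loses stability.

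*Proof.* A vertex of a chosen cell has three down neighbours in that cell. Its only possible up neighbour is its third honeycomb neighbour, so (2) holds whatever the state of that neighbour. The centre has no up neighbour. Other sites only gain down neighbours or lose up ones. ∎

The same count shows that the sites of any cluster of occupied cells form a stable set when their levels are at most one.

**Lemma 2.** We have $\theta(2)=1$ and $\tau_c<2$.

*Proof.* At level two, a stable site tolerates no up neighbour if $z\le4$, and one if $z\ge5$. An extreme point of a finite set has at most three neighbours in the set, and these cannot be its three honeycomb neighbours. It is therefore unstable, and $\theta(2)=1$.

Next follow a wall from one hexagon side to the next. In an occupied cell it must turn left by $120^\circ$. In a vacant cell it turns right by at most $60^\circ$, and two consecutive cells cannot both be vacant. Its total turning thus grows linearly with its length $n$.

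The total turning of a simple path equals the sum of the angles it sweeps as seen from its two ends. This is $O(\sqrt n)$, since only $O(r^2)$ steps lie within distance $r$ of an end. Hence walls have bounded length at $\tau=2$, and they remain short for slightly smaller $\tau$. ∎

### B. Unions of stable sets

In subsections B–D we fix $\tau\in(0,1)\cup(1,2)$, so two levels occur with positive probability. Requirements that a set contain a region refer to vertices only. An occupied centre whose six vertices are in the set is stable and may be added.

**Lemma 3.** For $i\le k$, let $\mathcal A_i$ be the event that some $W_i$, with $F_i\subset W_i\subset G_i$, is stable at all its sites in $Q_i$. Suppose these events depend on finitely many variables and have probability at least $\alpha$. Then, with probability at least $\beta(\alpha,k,c,\tau)>0$, some $W$ with $\bigcup F_i\subset W\subset\bigcup G_i$ is stable at all its sites in $\bigcap Q_i$ and in each $F_i\cap Q_i$.

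*Proof.* Two moves preserve stability. One lowers a level. The other changes the occupation of a cell, leaves its centre out of the set, and lowers all six vertex levels by one. The second move reduces the left side of (2) by at most one.

Index the cells by $\mathbb Z^2$. Let $\xi_a$ record the occupations of the cells having a coordinate equal to $a$ modulo $m$. Each variable enters at most two of the $\xi_a$, so the orthogonal decomposition of a function of independent variables gives
$$\sum_a\operatorname{Var}P(\mathcal A_i\mid\xi_a)\le\tfrac12 .$$
Take $m\ge4k/\alpha^2$. By Chebyshev's inequality there is an $a$ for which, with probability at least $1/2$, all $P(\mathcal A_i\mid\xi_a)\ge\alpha/2$. Fix such a value of $\xi_a$.

The remaining variables form independent blocks of bounded size, with each unfixed occupation in the same block as the seven levels of its cell. The two moves and their inverses connect all states of a block.

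Let $\mu$ be the law of a block. Choose a spanning tree of moves $t\to t'$ and put $w=\sum(\mathbf 1_{t'}-\mathbf 1_t)$. If $\nu$ is within total variation $\delta$ of $\mu$, then $\nu-\mu$ is the divergence of a tree flow of magnitude at most $\delta$. Consequently
$$\mu+\delta w-\nu=\sum g_{tt'}(\mathbf 1_{t'}-\mathbf 1_t),\qquad 0\le g_{tt'}\le2\delta .$$
For $\delta$ below a constant $\delta_0$, at most one move therefore turns a sample of $\nu$ into a sample of $\mu+\delta w$.

We now sample, block by block, configurations $\omega^i$ conditioned on $\mathcal A_i$, together with one further configuration $\omega$. At block $j$, let $\delta_j$ be the largest distance from $\mu$ of the $k$ conditional laws given the past.

- If $\delta_j\le\delta_0$, give $\omega$ the block law $\mu+\delta_jw$, coupled to each $\omega^i$ as above.
- Otherwise call the block *bad*, and sample it in $\omega$ from $\mu$, independently of everything else.

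Pinsker's inequality and the chain rule for relative entropy give $E\sum_j\delta_j^2\le D:=k\ln(2/\alpha)$. Hence the law of $\omega$ has relative entropy at most $CD$ with respect to the product law. Also, with probability at least $1/2$ there are at most $2D/\delta_0^2$ bad blocks.

Apply the moves to the sets $W_i$ in all other blocks. Suppose that in $\omega$ each bad block has the lowest levels, and occupies exactly those unfixed centres belonging to some $W_i$. Then every site stable in some $W_i$ is stable in their union. This happens with probability at least a constant $\gamma>0$. The entropy inequality then bounds the product-law probability of the desired event below by $\exp[-(CD+\ln2)/\gamma]$. ∎

### C. Turning a corner

A union lets a wall turn left where it meets another wall. A right turn needs a local repair. We work at a large scale $R$, and allow the ends of arcs and the edges of triangles a margin $\varepsilon R$, with $\varepsilon$ arbitrarily small.

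Let $\Lambda$ be a closed convex polygon of size $O(R)$ with sides along rows of centres, and let $I,I'$ be segments of its sides. The *left arc* runs clockwise from $I$ to $I'$, and the *right arc* runs clockwise from $I'$ to $I$. A *barrier* from $I$ to $I'$ is a set that

- contains all occupied sites outside $\Lambda$;
- is stable at its sites in $\Lambda$ and at the outside sites next to the right arc;
- contains no site of $\Lambda$ within distance $1/2$ of the left arc.

A wall from $I$ to $I'$ that meets $\partial\Lambda$ only at its ends gives a barrier: take the sites on its right and those outside. Conversely, the boundary of a barrier contains a wall from $I$ to $I'$. This wall starts in a triangle with a corner outside $\Lambda$, and each bond it crosses has an end in $\Lambda$.

**Lemma 4.** Let $I_1,I_2,I_1',I_2'$ occur in this clockwise order, with gaps of order $R$. Let $I_0$ be the arc from $I_2'$ to $I_1$. Let $E$ consist of the occupied sites strictly beyond the line containing $I_1$ or the line containing $I_2'$. Suppose each barrier from $I_i$ to $I_i'$ has probability at least $\alpha$.

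Then, with probability bounded below as $R\to\infty$, some $W\supset E$ is stable at all its sites outside $E$ and next to $I_0$, with $W\setminus E$ within $\varepsilon R$ of $\Lambda$. If both barriers are required to contain a triangle $\Delta$ based on $I_0$, then $W$ contains $\Delta$ too.

*Proof.* **Step 1: the front.** Let $\Sigma$ be the chain of cells centred on the left arc of the second barrier, ordered clockwise. The *source* consists of the sites of $\Lambda$ within $1/2$ of this arc. Turn the source up, hold the outside down, and relax. The final up set $Z$ is disjoint from any second barrier. So with probability at least $\alpha$, $Z$ misses $\Delta$ and the outside sites next to $I_0$ are stable in $Z^c$. Assume this.

Call a cell *open* if its centre is in $Z$, or if it is vacant and has a vertex in $Z$. Let $O$ be the set of open cells. Two open cells are *linked* if they share a vertex of $Z$. Consecutive cells of $\Sigma$ are linked.

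Every site of $Z$ lies on an open cell joined to $\Sigma$ by links. To see this, proceed in the order of flipping. The claim is immediate for a centre, and for a vertex next to an up centre. Any other vertex $v$ has an up honeycomb neighbour $u$, and we are done if a cell along $uv$ is open. Otherwise both of these cells are occupied, so $z_v\ge5$ and $v$ needs a second up honeycomb neighbour $u'$. One of the two cells contains $u,v,u'$. Its centre then flips, which is a contradiction.

**Step 2: the search.** Give each cell an independent auxiliary pointer, uniform among its six neighbours and a null value. Call a hexagon side *weak* if both its cells are vacant and both its ends have $z=4$ and level at most one. A *road* is a chain of cells of $\Lambda$ that follows pointers across weak sides. With probability tending to one, no road visits more than $\sqrt R$ cells; assume this too.

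Let $Y_0$ be the cells of $\Lambda$ within distance 10 of $O$. Let $Y$ consist of $Y_0$ and all cells from which a road reaches $Y_0$. Finding $Z$ and $Y$ requires examining only cells within distance 3 of $Y$.

Now search for a wall from $I_1$, of the kind supplied by a first barrier and avoiding $\Delta$. At each step choose, in a fixed order, an unvisited cell in which such a wall can end while otherwise lying in visited cells. Walls of length zero are allowed. Stop if the chosen cell is within distance 100 of $Y$. Otherwise visit it, and examine it and its neighbours.

The search uses only unexamined variables. In an independent sample containing a first barrier it must stop, since $I_1'$ lies along $\Sigma$. Thus with total probability at least $\alpha^2-o(1)$ it stops at a cell $x$. Either $x$ is a starting cell, or it is at distance exactly 100 from $Y$ and a wall leads to it.

**Step 3: the repair.** Form a self-avoiding chain of cells from four pieces:

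1. a geodesic from $x$ to a nearest cell $y\in Y$;
2. the road from $y$ to its first cell $y'\in Y_0$;
3. a geodesic from $y'$ to a nearest open cell $o$;
4. a chain of links from $o$ to the last cell of $\Sigma$.

Some pieces may be trivial. By shortcutting, take $y$ and $o$ to be the last cells of pieces 2 and 4 adjacent to their respective predecessors. Call a cell preceding $o$ *new* unless it belongs to a road step. There are boundedly many new cells. Comparing distances to $Y$ and $O$ shows that a new cell touches only its predecessor and successor in the chain, and that these two do not touch each other.

Vacate the new cells. Starting from $Z^c$, anchor all their neighbours off the chain by Lemma 1, and call the resulting set $W'$. Every vertex of a new cell lies on an anchored cell, so no stability is lost.

Stability persists even if neighbours across the chain are counted as up. Anchored vertices do not need these neighbours. An end of a road side is far from $Z$ and tolerates one up neighbour. A remaining vertex of $W'$ on a link already had its opposite neighbour in $Z$.

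Let $\Gamma$ follow the wall to $x$, if there is one, and then the centres along the chain. Extend both ends to infinity through $E$. This is a simple curve, and the sites on its right lie in $\Lambda\cup E$. Let $W$ consist of $E$ and the sites of $W'$ on the right of $\Gamma$. Then $W$ has all the required properties, except perhaps within distance 3 of $x$, where the wall ends. If there is a wall, anchor the cells there as well. They are far from $Z$.

**Step 4: counting preimages.** We must show that the modified locations can be recovered, up to boundedly many choices. Make each cell preceding $o$ point to its successor. Give the null pointer to all other cells within distance 10 of the two geodesics.

If no anchored cell meets a cell of $\Sigma$, let $O'$ be the open set of the modified configuration. In this case $W'$ avoids the source and is stable in $\Lambda$. The new front therefore lies in $Z\setminus W'$, and $O'\subset O$. The old sequence of flips remains valid until it reaches a cell within distance 2 of piece 3. Hence that piece comes within distance 10 of $O'$. If some anchored cell meets a cell of $\Sigma$, take $O'=\Sigma$, which has the same two properties.

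Construct $Y'$ from $O'$ in the modified configuration. The null pointers ensure that $Y'$ lies in the union of $Y$ and piece 1. The chain up to $o$ is now a road, except possibly for its first ten cells. Therefore every modified cell is within distance 30 of $Y'$.

Repeat the search with $Y'$ in place of $Y$. It stops before examining any modified cell, so it follows the old search and stops no later than $x$. If it stops earlier, it does so within distance 100 of piece 1. This locates $x$ and $y$ up to boundedly many choices, and the pointers from $y$ then lead to $o$.

The modification thus changes boundedly many variables and has boundedly many preimages. It reduces probability by at most a constant factor. ∎

### D. Continuity of the ideal model

Call a curve *thin* if one of its widths is at most $0.999$ times its size.

**Lemma 5.** If walls are not short, there is a $K$ with the following property. The probability $b_R$ of a thin piece of wall, of size in $[R,KR]$ and inside the ball of radius $100KR$, does not tend to zero.

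*Proof.* Consider a curve of size $r$ that is not thin. We claim that it contains two non-overlapping pieces of sizes $(0.999r,0.15r)$ or $(0.8r,0.8r)$.

Cut the curve when its initial part reaches size $0.999r$. The remainder contains an extreme point of each $\ell_i$. If the first alternative fails, the final endpoint is thus within $0.15r$ of an extreme value of every $\ell_i$. By reversal, so is the initial endpoint. For some $i$ the values at the endpoints differ by at most $r/2$, so they are near the same extreme. Cutting at the opposite extreme gives the second alternative.

In both cases the cubes of the two sizes sum to at least $r^3$. By iteration, a curve of size $KR$ with no thin piece of size at least $R$ contains $n=\lfloor(0.15K)^3\rfloor$ non-overlapping pieces of size at least $R$. Choose $K$ so that $n>(10K)^2$.

Let $g(R,l)$ be defined like $p_R$, but for pieces of length at most $l$. A piece counted by $g(10KR,nl)$ contains two widely separated pieces of size $KR$. Unless a thin piece occurs, each of these contains a piece of size at least $R$ and length at most $l$. Independence gives
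$$g(10KR,nl)\le b_R+CK^4g(R,l)^2 .$$

Suppose $b_R\to0$. Start with $R$ large and $l$ so small that $g=0$. Then $g((10K)^jR,n^jl)<\varepsilon_0$ for all $j$. Eventually $n^jl$ exceeds the length of any self-avoiding path in the relevant ball, so $g=p$. Walls would then be short. ∎

**Proposition 6.** If $\tau\in(0,1)\cup(1,2)$ and walls are not short, then $\theta(\tau)=0$.

*Proof.* Every event below has probability bounded away from zero along a sequence of scales tending to infinity. We measure lengths in units of the scale.

Use oblique coordinates $(u,v)$ along two families of rows, with $u$ horizontal. Lemma 5, symmetry and the pigeonhole principle give an upward wall crossing $[0,1]\times[0,1+4\delta]$, for some $\delta>0$. We may fix its ends to within $\varepsilon\ll\delta$ of $u=u_0$ and $u=u_1$. After a reflection if necessary, its horizontal Euclidean displacement is at least $-2\varepsilon$.

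*A slanted barrier.* In $[-2\delta,1+2\delta]\times[0,1+2\delta]$, apply Lemma 4 to this wall and a rightward crossing at heights between $\delta$ and $1+\delta$. Next take the barrier of the upward wall shifted right by $\delta$, in a wide symmetric trapezoid of height $1+4\delta$. Unite the two sets by Lemma 3.

The second set stabilizes the part $u>1+2\delta$ of the first. The first stabilizes the sites below the base between $u_0+2\varepsilon$ and the foot of the second. The union is therefore a barrier from the base left of $u_0+2\varepsilon$ to the top near $u_1+\delta$. Its final segment lies strictly to the right of its initial segment.

*Long walls.* Apply Lemma 4 to this barrier and its mirror image. We obtain the lower half-plane with a bounded addition, stable above the base line and also along a base interval of positive length. By Lemma 3 we may unite any fixed number of horizontal translates with overlapping intervals. The boundary of the union contains a horizontal wall with as large a ratio of length to width as we please.

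*A finite stable set.* Rescale and use Cartesian coordinates. Let $\Delta$ be the equilateral triangle with corners $(0,2)$ and $(\pm\sqrt3/2,1/2)$. Take a trapezoid that widens upward from a base slightly longer than that of $\Delta$. Cross it by two long thin walls running just outside the sloping sides of $\Delta$ and continuing past the apex. Apply Lemma 4 and discard $E$. This gives a finite set that contains $\Delta$ and is stable except very near the base of $\Delta$.

The six rotations of $\Delta$ about the origin cover the annulus $0.6\le|x|\le1.1$ with a margin, and their bases lie in the unit disc. Unite the six sets by Lemma 3 and add the unit disc. Every possibly unstable site now has all its neighbours in the union, so the union is stable.

With positive probability this happens at arbitrarily large scales, and then every site lies in a finite stable set. That event is translation invariant, so it has probability one. ∎

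The function $\theta$ is nondecreasing. It is also the decreasing limit of the continuous functions $\theta_r$ obtained by counting only clockwise circuits of size at most $r$. Hence it is right-continuous. By (4), it is continuous for $\tau>\tau_c$. It is also positive there, since otherwise closed walls would surround arbitrarily large balls.

For non-exceptional $c$ with $\tau_c>0$ we have $\theta(\tau_c)=0$, by Proposition 6 if $\tau_c\ne1$ and by definition otherwise. So $\theta$ is continuous on $[0,2]$. The possibility $\tau_c=0$ is treated in subsection F. For every non-exceptional $c$, we also see that $\Theta>0$ exactly when $\tau_c<1$.

### E. Nucleation

A three-coordinated vertex flips unaided at level three. By Lemma 1, its avalanche cannot enter an occupied cell without meeting a site of level at least two. We show that these two sites suffice.

**Lemma 7.** Let $\tau>\tau_c$. There is a finite pattern, with vertices $a,b$ and a connected set $X$, such that:

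- $X$ flips if $k_a$ is raised to 3 and $k_b$ to 2, whatever the surroundings;
- with positive probability the pattern occurs and no anticlockwise closed wall surrounds $X$.

For $c\le1/2$ the condition on $b$ can be omitted.

*Proof.* Occupy a wedge of cells with its tip downward, having $j$ cells in row $j$ for $1\le j\le n$. Vacate the other cells of a box that consists of rows $-1,\dots,n$ and extends three cells beyond the wedge on each side. Give all sites of the box the level $\lceil\tau\rceil$. Let $b$ be the lowest vertex of the wedge and $a$ the vertex below it.

Once $a$ flips, so do the three-coordinated vertices around the wedge, and then $b$. The two neighbours of $b$ in the first cell follow, and then its centre.

Suppose the centre and three lower vertices of each cell in row $j$ are up. The upper side vertices flip, since they have three up neighbours, or two with $z=5$ at the ends of the row. The top vertices then flip. The two remaining lower vertices of row $j+1$ have $z=4$ and two up neighbours, so they flip, followed by the centres of that row. Thus the whole wedge flips, except possibly at the two ends of its last row. Call this set $X$.

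An anticlockwise wall around $X$ passes at some height $d\ge0$ above the midpoint of the last row. Near that point it has a piece of size at least $(n+d)/C$ whose right sites all lie off the box. The existence of such a piece is independent of the pattern. By (4), the sum of these probabilities over $d$ is less than one for large $n$.

For $c\le1/2$, take instead a ball so large that with positive probability no closed wall surrounds it. Add the occupied clusters that touch it, which are finite. Restrict to one value of the resulting set of cells that has positive probability. Vacate these cells and give their vertices the level $\lceil\tau\rceil$. The vertices form a connected three-coordinated set $X$, which one seed reverses. An anticlockwise wall around $X$ would also have been a wall before the change. ∎

For Gaussian fields, let $\rho(h)$ be the probability that the required levels occur at the given site or pair of sites. For $1\le h\le3$,
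$$\rho(h)=\exp\left[-\frac{f(h)+o(1)}{2\sigma^2}\right],\qquad 
f(h)=\begin{cases}(3-h)^2+(2-h)^2,&h<2,\ c>1/2,\\ (3-h)^2,&\text{otherwise.}\end{cases} \tag{6}$$
Thus $N\rho\to\infty$ if $f(h)<4s^2$, while $N\rho$ tends to zero as a power of $L$ if $f(h)>4s^2$.

### F. Proof of (a)–(c)

All statements here hold with probability tending to one. Let $\tau>\tau_c$. Suppose the levels at a field $h$, capped at $\lceil\tau\rceil$, converge in law to those of the ideal model. Count vacancies as up.

At every field $h'\ge h$, each interface is a wall for these capped levels. By (4), all interfaces are loops of size $O(\ln L)$. The sites outside all loops have one sign, and we call them the *sea*. Every avalanche except the one that reverses the sea has size $O(\ln^2L)$. We need three observations.

**(i) If the sea is up, the up fraction is at least $\theta(\tau)-o(1)$.** Every down spin is then inside a clockwise wall. Apply the law of large numbers to circuits of size at most $r$, use (4) for larger ones, and let $r\to\infty$.

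**(ii) If the sea is down and sites of level at least three have vanishing density, the up fraction is $o(1)$.** Each outermost loop encloses a spin that flipped unaided. Loops of size at most $r$ therefore cover $o(N)$ sites, and (4) controls the others.

**(iii) If $N\rho(h)\to\infty$, the sea is up at $h$.** The same local approximation shows that order $N$ disjoint patterns satisfy Lemma 7 for the capped levels. Given those levels, each pattern has the required true levels independently, with probability at least $\rho(h)$. So some $X$ flips. No anticlockwise loop surrounds it, so the sea is up.

*Proof of (a).* Choose $h_->2$ with $f(h_-)>4s^2$. No spin has flipped at $h_-$. Choose $h_+>h_-$, depending on $L$, with $\rho(h_+)\to0$ and $N\rho(h_+)\to\infty$. By (iii), one avalanche between these fields reverses the sea. By (i), (ii) and $\theta(2)=1$, it contains $(1-o(1))N$ spins.

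For the other parts we use one more bound. If the uncapped levels converge to the ideal law, for any $\tau$, then the up fraction is at most $\theta(\tau)+o(1)$. This holds because finite stable sets remain down.

*Proof of (b).* We may assume $\Theta>0$, so that $\tau_c<1$. Let $h_s\in(1,2)$ solve $f(h_s)=4s^2$, and take $1<h_-<h_s<h_+<2$. The sea is up at $h_+$. We claim that it is down at $h_-$. For $c\le1/2$ this is clear, because there is no site of level three.

For $c>1/2$, vacant clusters have diameter $O(\ln L)$. There is no site of level at least four, since $(4-h_-)^2>f(h_-)$. By (6), no two distinct sites within distance $\ln^2L$ have levels at least three and two respectively.

The first site of an occupied cell to flip would need level at least two and an up neighbour. That neighbour would be joined through three-coordinated vertices to a site of level three, which we have just excluded. So flips are confined to vacant clusters containing a site of level three. These cover $o(N)$ sites, and (i) shows that the sea is down.

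By (i), (ii) and the upper bound, the avalanche reversing the sea has size $(\Theta+o(1))N$. It occurs at the field $h_s+o(1)$. For $s=1/2$, take $h_-\in(1,2)$ and choose $h_+$ as in (a). This gives the stated lower bound.

*Proof of (c).* For non-integer $\tau$, put
$$h(\tau)=\lceil\tau\rceil+\sigma\,\Phi^{-1}(\tau-\lfloor\tau\rfloor),$$
where $\Phi$ is the standard normal distribution function. The levels at $h(\tau)$ converge to the ideal law.

If $\Theta>0$, then $4\kappa^2=f(1)$. If $\Theta=0$, then $\tau_c\ge1$ and $4\kappa^2=f(2)$. In both cases $s>\kappa$ gives $N\rho(h(\tau))\to\infty$ for every $\tau>\tau_c$. By (i), (iii) and the upper bound,
$$\text{the up fraction at }h(\tau)\ \longrightarrow\ \theta(\tau). \tag{7}$$
For $0<\tau\le\tau_c$ the upper bound alone gives (7).

If $\tau_c=0$, we still need $\theta(0+)=0$. A flip increases the number of unsatisfied bonds by at most $k_v$, and decreases it when $z_v$ is odd and $k_v\le0$. So at $h(\tau)$ with $\tau<1$, the unsatisfied bonds and the up spins of odd coordination together number at most $(2\tau+o(1))N$. An up spin within distance $r$ of an odd-coordinated site is within $O(r)$ of one of these objects. By (7),
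$$\theta(\tau)\le C\,P(\text{no odd-coordinated site within distance }r)+Cr^2\tau .$$
Let $\tau\to0$ and then $r\to\infty$.

In all cases $\theta$ rises continuously from zero to one. Choose finitely many non-integer $\tau$ whose values $\theta(\tau)$ divide $[0,1]$ into intervals shorter than $\varepsilon$. By (7) and monotonicity in $h$, no avalanche exceeds $2\varepsilon N$. ∎

### G. Proof of (d)

Write $q=1-c$. A vertex is three-coordinated when its three cells are vacant. Percolation of these vertices is monotone in $c$, and it occurs for small $c$ by the Peierls argument. Hence $c_1>0$.

For the upper bound, colour the cells properly with three colours. Cells of one colour partition the vertices and form a triangular lattice whose faces are the other cells. An infinite three-coordinated path gives an infinite self-avoiding walk on this lattice, with its sites and the faces beside its steps all vacant. Each further step has three choices requiring three new vacant cells, and two choices requiring two. Since $3q^3+2q^2<1$ for $q\le0.52$, we get $c_1\le0.48$.

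*The range $c_1<c\le1/2$.* Both the occupied clusters and the three-coordinated clusters are finite. At level one, an occupied cluster is stable. So is a three-coordinated cluster together with the adjacent occupied clusters. Thus $\Theta=0$.

*The range $c<c_1$.* Assign two vertices to each cell periodically. For $\tau<1$, a cell is vacant with both assigned vertices at level one with probability $q\tau^2$, independently of other cells. If $q\tau^2>1-c_1$, three-coordinated vertices of level one percolate. An infinite path of them meets no finite stable set, so $\theta(\tau)>0$. Proposition 6 gives $\tau_c<1$.

*Small $q$.* We show that walls are short at $\tau=1$. The competition between straight segments and rare corners resembles that in [5] and in polluted bootstrap percolation [19]. Here the two effects have the same order, so the constant matters.

Put $R=q^{-1}\ln^2(1/q)$. Except on an event of probability $O(R^2q^3+R^3q^4)=o(1)$, the ball of radius $3R$ has two properties. Vacant clusters have at most two cells, and no lattice line passes within distance 5 of two different vacant pairs.

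A wall counted by $p_R$ contains a crossing of a strip of width $R/2$. Its total turning is bounded, by the identity used in Lemma 2. Reroute it within each vacant cell so that the centre is on its left. Its right sites now form a walk on occupied sites. At a site with $j$ consecutive crossed bonds, this walk turns left by $(2-j)60^\circ$.

By (2), we have $j\le3$. Equality holds only when the three left neighbours are a vacancy, a vertex and a vacancy. A right turn therefore uses the common side of a vacant pair, and each pair is used at most once. No two pairs are aligned, so a left turn separates any two right turns.

Since the total turning is bounded, the walk consists of boundedly many straight segments and *staircases*, in which right and left turns alternate. One of these has length at least $R/C$. A straight segment of that length has all its centres occupied, which has total probability at most $CR^2e^{-qR/C}=o(1)$.

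In a staircase, successive right turns are separated by straight segments of lengths $a$ and $b$ in two fixed directions. The turns have the same orientation and hence lie on the same sublattice, so $a\equiv b\pmod3$. Each turn costs $q^2$.

Away from the turns, the centres on the segments are occupied. So are those on the next lattice line to the right, because a vacancy there would give a five-coordinated site two up neighbours. This requires $2(a+b)/3-C$ occupied cells, which are distinct for different steps of the staircase. Weight each unit of length by $e^{q/15}$. The total weight of one step is then
$$w=q^2\sum_{\substack{a,b\ge1\\ a\equiv b\ (3)}}c^{\,2(a+b)/3-C}e^{q(a+b)/15}\ \longrightarrow\ \frac13\left(\frac23-\frac1{15}\right)^{-2}=\frac{25}{27}<1$$
as $q\to0$. A long staircase therefore has probability at most $CR^2e^{-qR/C}/(1-w)=o(1)$. Hence $p_R\to0$, and $\tau_c<1$ for all sufficiently small $q$. ∎

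## III. Discussion and Concluding Remarks

The three constants correspond to three mechanisms.

- For small $c$, one seed at a three-coordinated vertex starts a macroscopic avalanche at any field above $J$.
- For $c_1<c\le1/2$, the occupied clusters block growth until the field reaches $2J$.
- Near $c=1$, growth is again possible above $J$, but a second rare field is needed to enter an occupied cell.

The costs of the nuclei at the corresponding fields are $2^2$, $1^2$ and $2^2+1^2$, and they equal $4\kappa^2$. By (7), the limiting magnetization for $s>\kappa$ on the rising branch is $-1$ below $J$, $2\Theta-1$ between $J$ and $2J$, and $+1$ above $2J$. The field at which reversal begins is thus re-entrant in $c$.

These results change the picture drawn from simulations [11,12]. The disorder at which the macroscopic avalanche first disappears tends to zero even for $c$ arbitrarily close to one. If $L\to\infty$ first, any magnetization jump vanishes as $\sigma\to0$. A conventional critical point would instead produce its largest jump in that limit. This supports the suggestion in [12] that the Bethe-lattice criterion does not carry over to periodic lattices. The drift in (5) is hard to see numerically, since $\sqrt{\ln L}$ changes only from 1.9 to 2.6 over the sizes used there.

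Some questions remain open. The theorem is asymptotic and gives no rate of convergence, and it does not assert exact continuity of the loop at a fixed $\sigma>0$. The endpoints $c=0$ and $c=1$ are not covered. We have not located the changes of $\kappa$ between $1/2$ and $c_2$. Finally, we expect that no concentration is exceptional, but Lemma 3 needs two levels and does not apply when $\tau_c$ is exactly one.
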